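# A short proof of the rank-excess bound for direct sums of tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li recently bounded the failure of additivity of tensor rank over $\mathbb R$ and $\mathbb C$ in terms of the rank excess of one summand. In particular, he showed that rank is additive when this excess is at most four. We give a short, self-contained proof that uses only dimension counts and one step of Gaussian elimination. It works over every field and gives a strictly better bound whenever the excess is at least nine.

## 1. Introduction

Let $T\in A\otimes B\otimes C$, where $A,B,C$ are finite-dimensional vector spaces over a field $\mathbb K$. Write $r(T)$ for the tensor (CP) rank of $T$ and $d(T)$ for the largest of its three flattening ranks. The *excess* of $T$ and the *gap* of a pair of tensors are
$$
e(T)=r(T)-d(T),\qquad \Delta(T_1,T_2)=r(T_1)+r(T_2)-r(T_1\oplus T_2).
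$$
Concatenating decompositions shows that $\Delta\ge0$.

### Previous results

Strassen [10] conjectured that $\Delta$ is always zero, and Shitov [9] disproved this. The gap is known to vanish in the following cases.

- One summand has a flattening rank at most two (Ja'Ja' and Takche [3]).
- One summand has excess at most two or, over $\mathbb R$ and $\mathbb C$, has format $k\times3\times3$ (Buczyński, Postinghel and Rupniewski [1]).
- One summand has a slice space of hook shape $(1,2)$ ([1], extended to all fields by Rupniewski [8]).

The best previous bound in terms of the excess is the main theorem of Li [5]. Put
$$
c(e)=\begin{cases}0,&0\le e\le4,\\ e-4,&5\le e\le 20,\\ e-\left\lceil\dfrac{\sqrt{4e+1}-1}{2}\right\rceil,&e\ge21.\end{cases}
$$

**Theorem A** (Li [5, Theorem 3.1]). *Over $\mathbb R$ or $\mathbb C$, if $e(T_1)\le e(T_2)$, then $0\le\Delta(T_1,T_2)\le c(e(T_1))$. In particular, $\Delta(T_1,T_2)=0$ if $e(T_1)\le4$.*

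To my knowledge, the proof in [5] is the only one available. It sorts the terms of an extremal minimum decomposition into the seven classes of [1, 8]. It removes one class by the iterative "repletion and digestion" procedure of those papers and constructs a hook containing the reduced slice space. It then invokes both the hook theorem and the $k\times3\times3$ theorem. The latter in turn rests on known maximal ranks of small tensors.

### What is new

We prove the following stronger statement directly.

**Theorem B.** *Let $T_1,T_2$ be third-order tensors over any field. Put $e=e(T_1)$, $\Delta=\Delta(T_1,T_2)$ and $u=e-\Delta$. If $\Delta>0$, then $u\ge4$ and*
$$
\Delta\le u(u-3).
$$
*Consequently, in all cases,*
$$
0\le\Delta\le g(e):=\max\bigl\{0,\ e-1-\lceil\sqrt{e+1}\,\rceil\bigr\}.
$$

Theorem B implies Theorem A. Indeed, $g(e)=c(e)$ for $0\le e\le8$. For $9\le e\le20$ we have $g(e)\le e-5<c(e)$. For $e\ge21$ we have $g(e)<c(e)$ because $(\sqrt{4e+1}-1)/2<\sqrt{e+1}$. Theorem B also contains the two constraints $u\ge4$ and $\Delta\le u^2$ of [5, Proposition 3.2]. The separate results of [5] on symmetric rank are not treated here.

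The proof has no induction and uses no earlier additivity theorem or maximal-rank result. Its new step is inequality (4) below. That inequality bounds $e$ in terms of the excess of a single space of matrices with at most $u$ rows and $u$ columns. Direct sums play no further role after that, and an elementary lemma finishes the proof.

Several ingredients come from earlier work, and all are reproved here. The spaces $E,F$ of Section 3 and the bounds $\dim E,\dim F\le u$ are from [1, Lemma 3.5]. The refinement (2) occurs in the proof of [5, Proposition 4.3], where it bounds an arm of a hook. Killing terms by a projection is the classical substitution method [7], used in a similar form in [1, Lemma 2.8] and [6, Section 3].

## 2. The excess of a space of matrices

Call a subspace of $B\otimes C$ *perfect* if it is spanned by matrices of rank one; the zero space is perfect. Sums of perfect spaces are perfect. So are their images under maps $\beta\otimes\gamma$, where $\beta$ and $\gamma$ are linear.

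For a subspace $W\subseteq B\otimes C$, let $r(W)$ be the least dimension of a perfect space containing $W$, and put
$$
\varepsilon(W)=r(W)-\dim W .
$$
Enlarging $B$ or $C$ does not change these numbers, since we can project back.

The *slice space* of $T\in A\otimes B\otimes C$ is $W=T(A^*)\subseteq B\otimes C$. Its dimension is the first flattening rank of $T$. Given matrices $x_i$, we can write $T=\sum a_i\otimes x_i$ for some $a_i\in A$ exactly when $W\subseteq\operatorname{span}\{x_i\}$. Hence $r(T)=r(W)$.

We need the well-known fact that *every hyperplane of $B\otimes C$ is perfect* (see, for example, [2]). In suitable bases $(y_i)$ of $B$ and $(z_j)$ of $C$, the hyperplane is defined by the vanishing of the sum of the first $\rho$ diagonal entries, for some $\rho\ge1$. It is then spanned by the matrix units $y_i\otimes z_j$ that it contains, together with the matrices $(y_1+y_j)\otimes(z_1-z_j)$ for $2\le j\le\rho$.

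**Lemma.** *Let $W$ be a space of $m\times n$ matrices over any field, with $m,n\ge1$. Then*
$$
\varepsilon(W)\le(m-1)(n-1),
$$
*and the inequality is strict if $m=n\ge3$.*

The case $m=n=\dim W=3$ recovers the theorem of Lavrauw, Pavan and Zanella [4] that $3\times3\times3$ tensors have rank at most six.

*Proof.* We may assume that $k=\dim W\ge1$. A *pivot* is a pair consisting of a row vector $\xi$ and a column vector $\eta$ with $\xi W\eta\ne0$. Pivots exist because $W\neq0$. Given a pivot, put
$$
Q=\{q\in\mathbb K^{m\times n}:\ \xi q=0,\ q\eta=0\}=\xi^\perp\otimes\eta^\perp .
$$
This is a perfect space of dimension $(m-1)(n-1)$.

Choose a basis $w_1,\dots,w_k$ of $W$ with $\xi w_j\eta=1$ for all $j$. (Take $w_1$ with $\xi w_1\eta=1$, and obtain the others by adding $w_1$ to a basis of the kernel of $w\mapsto\xi w\eta$.) The Schur complement
$$
q_j=w_j-(w_j\eta)(\xi w_j)
$$
lies in $Q$ and differs from $w_j$ by a matrix of rank one. So if $Q'\subseteq Q$ is perfect and contains $q_1,\dots,q_k$, then $W+Q'$ is perfect, and
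$$
\varepsilon(W)\le\dim Q'-\dim(W\cap Q'). \tag{1}
$$
Taking $Q'=Q$ proves the first assertion.

Now let $m=n\ge3$. If $k<(n-1)^2=\dim Q$, take for $Q'$ a hyperplane of $Q$ containing all the $q_j$. It is perfect, so (1) gives the strict inequality.

If $k\ge(n-1)^2$, then $k>n$ and $k>2n-3$. By (1) with $Q'=Q$, it suffices to find a pivot for which $W\cap Q\ne0$.

Suppose that $\dim W\eta=n$ for some $\eta$. Since $k>n$, some nonzero $w\in W$ satisfies $w\eta=0$. This $w$ is a singular square matrix, so $\xi w=0$ for some $\xi\ne0$. Then $(\xi,\eta)$ is a pivot, because $W\eta=\mathbb K^n$, and $w\in W\cap Q$. The transposed argument applies if $\dim\xi W=n$ for some $\xi$.

Otherwise take any pivot, and consider the map
$$
W\to W\eta\times\xi W,\qquad w\mapsto(w\eta,\ \xi w).
$$
Its target has dimension at most $2n-2$. It is not onto, since every pair $(y,z)$ in its image satisfies $\xi y=z\eta$, which is a nontrivial equation on the target. Its rank is therefore at most $2n-3<k$, so its kernel $W\cap Q$ is nonzero. $\square$

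## 3. Proof of Theorem B

Permute the three modes of both tensors simultaneously so that the first flattening rank of $T_1$ is $d=d(T_1)$. Let $W_1\subseteq B_1\otimes C_1$ and $W_2\subseteq B_2\otimes C_2$ be the slice spaces of $T_1$ and $T_2$. Thus $\dim W_1=d$ and $r(W_1)=d+e$.

Put $B=B_1\oplus B_2$ and $C=C_1\oplus C_2$. The slice space of $T_1\oplus T_2$ is $W_1\oplus W_2$. It lies in a perfect space $V\subseteq B\otimes C$ with
$$
\dim V=r(T_1\oplus T_2)=r(W_2)+d+u .
$$
Choose any basis of $V$ consisting of rank-one matrices, and write its members as
$$
x_i=(b_i'+b_i'')\otimes(c_i'+c_i''),\qquad b_i'\in B_1,\quad b_i''\in B_2,\quad c_i'\in C_1,\quad c_i''\in C_2 .
$$
Define
$$
\begin{aligned}
K&=W_1+\operatorname{span}\{x_i: c_i''=0\},&\qquad E&=\operatorname{span}\{b_i': c_i''\ne0\},&\qquad m&=\dim E,\\
L&=W_1+\operatorname{span}\{x_i: b_i''=0\},& F&=\operatorname{span}\{c_i': b_i''\ne0\},& n&=\dim F .
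\end{aligned}
$$

**Step 1: project onto the second summand.** Let $\beta:B\to B_2$ and $\gamma:C\to C_2$ be linear maps that restrict to the identity on $B_2$ and $C_2$. Then $(\beta\otimes\gamma)(V)$ is perfect and contains $W_2$, so its dimension is at least $r(W_2)$. Hence *the kernel of $\beta\otimes\gamma$ on $V$ has dimension at most $d+u$.*

Choose a set $S$ of $m$ indices with $c_i''\ne0$ such that $(b_i')_{i\in S}$ is a basis of $E$. These vectors are independent in $B_1$, so we may choose $\beta$ with $\beta(b_i')=-b_i''$ for all $i\in S$. Let $\gamma$ be the projection along $C_1$.

The kernel then contains $K$, since $K\subseteq B\otimes C_1$. It also contains the $m$ matrices $x_i$ with $i\in S$. These are independent modulo $B\otimes C_1$, because their components $b_i'\otimes c_i''$ in $B_1\otimes C_2$ are independent. This and the transposed argument give
$$
\dim K\le d+u-m,\qquad \dim L\le d+u-n. \tag{2}
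$$
Both $K$ and $L$ contain the $d$-dimensional space $W_1$. Hence $m,n\le u$ and $\dim(K+L)\le d+2u-m-n$.

If instead $\beta$ and $\gamma$ are the projections along $B_1$ and $C_1$, the kernel contains all of $K+L$. Altogether,
$$
\dim(K+L)\le d+\min\{u,\ 2u-m-n\}. \tag{3}
$$

**Step 2: project onto the first summand.** Let $\pi:B\otimes C\to B_1\otimes C_1$ be the block projection, so that $\pi(x_i)=b_i'\otimes c_i'$. Put
$$
P=\operatorname{span}\{b_i'\otimes c_i':\ b_i''=0\text{ or }c_i''=0\},\qquad U=\pi(K+L)=W_1+P .
$$
The space $P$ is perfect. For each index $i$ not used in the definition of $P$, we have $b_i'\in E$ and $c_i'\in F$. Therefore
$$
P\subseteq U\subseteq\pi(V)\subseteq P+E\otimes F .
$$
It follows that $U=P+W_0$, where $W_0=U\cap(E\otimes F)$.

Let $V_0\supseteq W_0$ be a perfect space of dimension $r(W_0)$. Then $U+V_0=P+V_0$ is perfect and contains $W_1$. Since $W_0\subseteq U\cap V_0$,
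$$
d+e=r(W_1)\le\dim(U+V_0)\le\dim U+\varepsilon(W_0).
$$
As $\dim U\le\dim(K+L)$, inequality (3) gives
$$
\boxed{\ e\le\min\{u,\ 2u-m-n\}+\varepsilon(W_0),\ } \tag{4}
$$
where $W_0\subseteq E\otimes F$ is a space of $m\times n$ matrices.

**Step 3: apply the Lemma.** Suppose that $\Delta>0$, that is, $e>u$. Then (4) gives $\varepsilon(W_0)>0$. Every space of matrices with at most one row or at most one column is perfect, so $2\le m,n\le u$. By (4) and the Lemma,
$$
\begin{aligned}
e&\le 2u-m-n+(m-1)(n-1)\\
&=2u-3+(m-2)(n-2)\\
&\le 2u-3+(u-2)^2=(u-1)^2 .
\end{aligned}\tag{5}
$$
Since $e>u$, this excludes $u=2$, so $u\ge3$.

If $m=n=u$, the first inequality in (5) is strict by the Lemma. Otherwise the second inequality is strict. In both cases
$$
e+1\le(u-1)^2. \tag{6}
$$
Since $e=u+\Delta$, this says that $\Delta\le u(u-3)$, and $\Delta>0$ then forces $u\ge4$. Finally, (6) gives $u\ge1+\lceil\sqrt{e+1}\,\rceil$, so $\Delta=e-u\le g(e)$. When $\Delta=0$, the bound $\Delta\le g(e)$ is trivial. $\square$

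## 4. Additivity over arbitrary fields

The following criteria were known over $\mathbb R$ and $\mathbb C$: (i) and (iii) from [5], and (ii) from [1].

**Corollary.** *Over any field, $r(T_1\oplus T_2)=r(T_1)+r(T_2)$ for every $T_2$, provided that one of the following holds:*

*(i) $e(T_1)\le4$;*

*(ii) two flattening ranks of $T_1$ are at most three;*

*(iii) $r(T_1)\le8$.*

*Proof.* Case (i) follows from Theorem B, since $g(e)=0$ for $e\le4$.

In case (ii), the slice space $W$ of $T_1$ in the remaining mode can be viewed as a space of $3\times3$ matrices. The Lemma gives $e(T_1)\le\varepsilon(W)\le3$, so (i) applies.

In case (iii), either $d(T_1)\ge4$ and (i) applies, or $d(T_1)\le3$ and (ii) applies. $\square$
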